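# Nonlinear rough Fokker–Planck equations via an Euler scheme and a telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bugini–Friz–Stannat well-posedness theorem for nonlinear rough Fokker–Planck equations, including the McKean–Vlasov representation of the solution. The proof uses no rough stochastic integral, no Itô formula and no backward equation. It also shows that the extra smoothness previously required of the drift and diffusion coefficients is unnecessary.

## 1. Introduction

Let $\mathbf W$ be a deterministic rough path, $B$ a Brownian motion, and $b,\sigma,f$ functions of $(t,x,\mu_t)$. Bugini, Friz and Stannat [BFS25, Theorem 4.3] proved that
$$d\mu_t=\Big(\tfrac12\partial^2_{ij}\big((\sigma\sigma^\top)^{ij}\mu_t\big)-\partial_i(b^i\mu_t)\Big)dt-\partial_i(f^i\mu_t)\,d\mathbf W_t \tag{FP}$$
is well posed under dimension-independent regularity assumptions. Its solution is the curve of marginals of
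$$dX_t=b(t,X_t,\mu_t)\,dt+\sigma(t,X_t,\mu_t)\,dB_t+f(t,X_t,\mu_t)\,d\mathbf W_t,\qquad \mu_t=\operatorname{Law}(X_t). \tag{MV}$$
Earlier, Coghi and Gess [CG19] treated Brownian $W$ under dimension-dependent assumptions, and Coghi and Nilssen [CN21] treated rough $W$ with $f$ linear in the measure.

The proof in [BFS25] is the only one I know. It rests on four ingredients:

1. Well-posedness of (MV) from [FHL25], which builds on the rough SDE theory of [FHL21] and requires higher Fréchet derivatives of Lions lifts along subspaces.
2. The rough stochastic Itô formula of [FHL21].
3. Regular solutions of the backward rough Kolmogorov equation, obtained in [BFS24] from a theory of parameter-dependent rough SDEs.
4. A rough product rule pairing the forward and backward equations.

Such a pairing is also the method used for the rough Zakai equation in [BFLZ25].

**What is new.** We prove the whole theorem without invoking any of these results. We study one explicit Euler scheme. A single summation estimate, applied three times, bounds its increments, proves its stability, and bounds three of its derivatives. The first two facts solve (MV). Taylor's formula for one Gaussian step replaces ingredient 2. The derivative bound and a telescoping sum replace ingredients 3 and 4.

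The saving comes from working on a finite grid. There all norms are finite in advance, derivatives exist by the ordinary chain rule, and the Markov property is just independence of increments. No time regularity of a dual solution is needed. The outside tools are classical: Itô integrals, the Burkholder–Davis–Gundy (BDG) inequalities, stochastic Fubini, and Kolmogorov's continuity criterion.

Sections 3–5 contain the proof. Section 6 is a supplement that strengthens the theorem to merely Lipschitz $b$ and $\sigma$.

**Borrowed ideas.** Solving rough equations by a discrete scheme is due to Davie [Da07]; Alfonsi and Bally [AB21] use a related approach for McKean–Vlasov flows. Lemma 1 is a finite form of sewing [Gu04, Lê20]. Controlled pairs and their calculus come from [Gu04, FHL21, FHL25]. Bounding solutions in conditional norms and differences in $L^p$ comes from [FHL21]. Proposition 6 is a discrete counterpart of estimates in [BFS24]. Freezing the measure follows [CG19, CN21, BFS25]. The telescoping sum is Lindeberg's, in Trotter's operator form [Tr59].

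## 2. The theorem

### Notation

Throughout, $s\le t$ and $h=t-s$. For a path $Z$, put $Z_{s,t}=Z_t-Z_s$. We write $\mu(\varphi)=\int\varphi\,d\mu$, and $|\varphi|_k$ for the $W^{k,\infty}$ norm (called $C^k_b$ in [BFS25]). Constants in $\lesssim$ and $O(\cdot)$ do not depend on times, grids, space points or test functions.

Fix $\alpha\in(\frac13,\frac12]$ and a weakly geometric rough path on $[0,T]$:
$$|W_{s,t}|\le Mh^\alpha,\qquad |\mathbb W_{s,t}|\le Mh^{2\alpha},$$
$$\mathbb W_{s,t}=\mathbb W_{s,u}+\mathbb W_{u,t}+W_{s,u}\otimes W_{u,t},\qquad \operatorname{Sym}\mathbb W_{s,t}=\tfrac12W_{s,t}^{\otimes2}.$$
Our index conventions are $YW=Y_\lambda W^\lambda$, $(Y'W)_\lambda=Y'_{\lambda\kappa}W^\kappa$ and $Y'\mathbb W=Y'_{\lambda\kappa}\mathbb W^{\kappa\lambda}$.

Let $B$ be an $(\mathcal F_t)$-Brownian motion, where $\mathcal F_0$ contains the null sets. Write $\mathcal LU$ for the law of $U$, and
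$$E_s=E(\,\cdot\mid\mathcal F_s),\qquad \|U\|_{p|s}=\big\|E_s|U|^p\big\|_\infty^{1/p}.$$

A *pair* is an adapted process $(Z,Z')$, usually denoted just $Z$. Put $R^Z_{s,t}=Z_{s,t}-Z'_sW_{s,t}$. Let $[Z]_p$ be the least $K$ such that, for $h\le1$,
$$\|Z'_s\|_\infty\le K,\qquad \|Z_{s,t}\|_{p|s}+\|Z'_{s,t}\|_{p|s}\le Kh^\alpha,\qquad \|E_sR^Z_{s,t}\|_\infty\le Kh^{2\alpha}.$$
By the triangle inequality, such bounds extend to $h>1$ with constants depending on $T$.

### Hypotheses

Call a function $F(t,z,\mu)$, with $z$ Euclidean and $\mu\in\mathcal P_2(\mathbb R^d)$, *regular* if $|F|\le K$ and
$$|F(t,z,\mu)-F(s,\bar z,\bar\mu)|\le K\big(h^\alpha+|z-\bar z|+\mathcal W_2(\mu,\bar\mu)\big).$$
Call $(F,F')$ a *controlled field*, with constant $K$, if $F,F',D_zF,\partial_\mu F$ are regular and
$$|F(t,z,\mu)-F(s,z,\mu)-F'(s,z,\mu)W_{s,t}|\le Kh^{2\alpha}.$$
The Lions derivative $\partial_\mu F(t,z,\mu,v)$ has Euclidean variable $(z,v)$. All we require of it is that, for $U,V\in L^2$,
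$$F(t,z,\mathcal L(U+V))-F(t,z,\mathcal LU)=\int_0^1E\big[\partial_\mu F(t,z,\mathcal L(U+\theta V),U+\theta V)\,V\big]d\theta. \tag{1}$$

- **(H1)** $b,\sigma$ are Borel, bounded, and Lipschitz in $(x,\mu)$ uniformly in $t$.
- **(H2)** $(\partial_\mu f,\partial_\mu f')$ and $(D_x^jf,D_x^jf')$, $0\le j\le3$, are controlled fields, with $\partial_\mu D_x^jf=D_x^j\partial_\mu f$.
- **(H3)** $\sup_{t,\mu}\big(|b(t,\cdot,\mu)|_3+|\sigma(t,\cdot,\mu)|_3\big)<\infty$.

These follow from Assumptions 4.4 and 4.8 of [BFS25]. Indeed, (H1) opens 4.4, and (H3) is part of 4.8(a). The first part of (H2) follows from 4.4(c)–(f), (h), (k), and the second from 4.8(b)–(e). Differentiating (1) in $x$ shows that $D_x^j\partial_\mu f$ serves as $\partial_\mu D_x^jf$.

### Solutions

Define the regular function
$$G_{\lambda\kappa}(t,x,\mu)=(D_xf_\lambda\,f_\kappa+f'_{\lambda\kappa})(t,x,\mu)+\int\partial_\mu f_\lambda(t,x,\mu,v)f_\kappa(t,v,\mu)\,\mu(dv).$$
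Let $\mu:[0,T]\to\mathcal P_2$ be weakly continuous. Its *frozen coefficients* $b_t,\sigma_t,g_t,G_t$ are $b,\sigma,f,G$ evaluated at $(t,\cdot,\mu_t)$. They are Borel, because $\mathcal P_2$ is separable and its closed balls are weakly closed. Put
$$g'=G-Dg\,g,\qquad L_t\varphi=D\varphi\,b_t+\tfrac12\operatorname{tr}(\sigma_t\sigma_t^\top D^2\varphi),$$
$$y_t=\mu_t(D\varphi\,g_t),\qquad y'_t=\mu_t\big(D^2\varphi[g_t,g_t]+D\varphi\,G_t\big).$$

The curve $\mu$ *solves* (FP) [BFS25, Definition 4.1] if, whenever $|\varphi|_3<\infty$,
$$|y'_{s,t}|\lesssim|\varphi|_3h^\alpha,\qquad |y_{s,t}-y'_sW_{s,t}|\lesssim|\varphi|_3h^{2\alpha}, \tag{2}$$
$$\mu^\natural_{s,t}(\varphi):=\mu_t(\varphi)-\mu_s(\varphi)-\int_s^t\mu_r(L_r\varphi)\,dr-y_sW_{s,t}-y'_s\mathbb W_{s,t}=o(h). \tag{3}$$
The uniqueness class in [BFS25, Theorem 4.3] is given by two conditions:

- **(C1)** $|\mu_t(\psi)-\mu_s(\psi)|\lesssim\operatorname{Lip}(\psi)\,h^\alpha$.
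- **(C2)** $(D^jg,D^jg')$ is a controlled field for $0\le j\le3$.

There, (C1) is stated for Lipschitz $\psi\in C^1$, which is equivalent by mollification, and (C2) is written $(g,g')\in\mathscr D_W^{2\alpha}C_b^5$.

Call a family $\rho_{s,t}$ *negligible* if $\|\rho_{s,t}\|_{4|s}\lesssim h^{2\alpha}$ and $\|E_s\rho_{s,t}\|_\infty\lesssim h^{3\alpha}$. Let $X$ be continuous and adapted, with marginals $\mu_t\in\mathcal P_2$. It is an *$L_{4,\infty}$-solution* of (MV) [BFS25, Definition 3.4] if the pair $(g_t(X_t),G_t(X_t))$ has finite seminorm $[\,\cdot\,]_4$ and
$$X_{s,t}-\int_s^tb_r(X_r)\,dr-\int_s^t\sigma_r(X_r)\,dB_r-g_s(X_s)W_{s,t}-G_s(X_s)\mathbb W_{s,t} \tag{4}$$
is negligible.

**Theorem 1.** *Assume (H1)–(H3). Let $\nu\in\mathcal P_2$, and let $\xi$ be $\mathcal F_0$-measurable with law $\nu$.*

*(a) Equation (MV) has a unique $L_{4,\infty}$-solution $X$ with $X_0=\xi$.*

*(b) The curve $\mu_t=\mathcal LX_t$ solves (FP) and satisfies (C1) and (C2).*

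*(c) It is the only solution of (FP) that starts from $\nu$ and satisfies (C1) and (C2).*

**Theorem 2.** *Theorem 1 remains true without (H3).*

Theorem 1 contains [BFS25, Theorem 4.3].

## 3. Three lemmas

A *grid* is a finite, equally spaced set of times with mesh at most $1$. A *step* consists of two consecutive grid points. All finite integrability exponents lie in $[2,6]$. The letter $C$ denotes constants depending only on $\alpha$, $M$ and the dimensions, and in particular not on $T$.

Besides $[Z]_p$ we use a weighted norm. Let $N_p(Z)$ be the least $K$ such that, for $h\le1$,
$$\|Z_s\|_p+\|Z'_s\|_p\le Ke^s,\qquad \|Z_{s,t}\|_p+\|Z'_{s,t}\|_p\le Ke^sh^\alpha,\qquad \|E_sR^Z_{s,t}\|_p\le Ke^sh^{2\alpha}.$$

Suppose the intervals $[u_i,w_i]\subset[s,T]$ do not overlap and $D_i$ is $\mathcal F_{w_i}$-measurable. The BDG and Minkowski inequalities give
$$\Big\|\sum D_i\Big\|_p\le\sum\|E_{u_i}D_i\|_p+C\Big(\sum\|D_i\|_p^2\Big)^{1/2}. \tag{5}$$
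Since $\|U\|_{p|s}=\sup_{A\in\mathcal F_s}\|1_AU\|_p/P(A)^{1/p}$, both (5) and the BDG bound for Itô integrals also hold for $\|\cdot\|_{p|s}$.

For a pair $Y$ on a grid, put
$$\Xi_{s,t}=Y_sW_{s,t}+Y'_s\mathbb W_{s,t},\qquad J_{s,t}=\sum_{\text{steps }(u,v)\text{ in }[s,t]}\Xi_{u,v}-\Xi_{s,t}.$$

**Lemma 1 (sewing).** *For $h\le1$,*
$$\|J_{s,t}\|_{p|s}\le C[Y]_ph^{2\alpha},\qquad \|E_sJ_{s,t}\|_\infty\le C[Y]_ph^{3\alpha}.$$
*The same holds with both norms replaced by $\|\cdot\|_p$ and $[Y]_p$ replaced by $e^sN_p(Y)$.*

*Proof.* Bisect $[s,t]$ at a grid point, as evenly as possible, and repeat until only steps remain. In generation $j\ge0$ we split at most $2^j$ intervals, each of length at most $2^{1-j}h$. By Chen's relation, splitting $[u,w]$ at $v$ contributes to $J_{s,t}$ the term
$$D=\Xi_{u,v}+\Xi_{v,w}-\Xi_{u,w}=R^Y_{u,v}W_{v,w}+Y'_{u,v}\mathbb W_{v,w}.$$
It satisfies $\|D\|_{p|s}\le C[Y]_p(w-u)^{2\alpha}$ and $\|E_uD\|_\infty\le C[Y]_p(w-u)^{3\alpha}$. By (5), generation $j$ contributes at most
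$$C[Y]_p\big(2^{j(1-3\alpha)}h^{3\alpha}+2^{j(1/2-2\alpha)}h^{2\alpha}\big).$$
The first term alone bounds its contribution to $E_sJ_{s,t}$. Both terms are summable in $j$. The weighted case is identical, since $e^u\le e\cdot e^s$. ∎

**Lemma 2 (summation).** *On a grid starting at $0$, let $Z,I$ be adapted, with $Z_{s,t}=\Xi_{s,t}+I_{s,t}$ on every step. Put $Z'=Y$.*

*(a) If $\|I_{s,t}\|_{p|s}\le Kh^{1/2}$ and $\|E_sI_{s,t}\|_\infty\le Kh$ on steps, then*
$$[Z]_p\le C\big(K+\|Y\|_\infty+[Y]_p\big).$$

*(b) If $\|I_{s,t}\|_p\le Ke^sh^{1/2}$ and $\|E_sI_{s,t}\|_p\le Ke^sh$ on steps, then*
$$N_p(Z)\le C\big(K+\|Z_0\|_p+N_p(Y)\big).$$

*Proof.* By (5), the bounds on $I$ extend, with $CK$ in place of $K$, to all grid points with $h\le1$. Moreover,
$$R^Z_{s,t}=Y'_s\mathbb W_{s,t}+J_{s,t}+I_{s,t}.$$
Since $\alpha\le\frac12$, Lemma 1 now gives every required bound except the one on $\|Z_t\|_p$ in (b). For that, go back from $t$ to $0$ along grid points, in jumps of length between $\frac12$ and $1$; the last jump may be shorter. This gives
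$$\|Z_t\|_p\le\|Z_0\|_p+C(K+N_p(Y))\sum_{k\ge0}e^{t-k/2}.\qquad∎$$

Products of pairs are defined by $(AZ)'=A'Z+AZ'$. Given a controlled field $(F,F')$ and pairs $V,X$ with $X_t\in L^2$, define the pair $H=F(V;X)$ by
$$H_t=F,\qquad H'_t=F'+D_zF\,V'_t+\tilde E\big[\partial_\mu F(\tilde X_t)\tilde X'_t\big].$$
Here all functions are evaluated at $(t,V_t,\mathcal LX_t)$, and tildes denote copies on a second probability space $\tilde\Omega$. We abbreviate $F(X;X)$ to $F(X)$.

**Lemma 3 (chain and product rules).**

*(a) If $(F,F')$ has constant $K$, then $\|H\|_\infty+[H]_p\le CK(1+[V]_p+[X]_p)^2$.*

*(b) $N_p(AZ)\le C(\|A\|_\infty+[A]_p)N_p(Z)$.*

*(c) $N_r(AZ)\lesssim N_p(A)N_q(Z)$ if $1/r=1/p+1/q$.*

*Proof.* (a) The bounds on $H$, $H'$ and their increments follow from regularity and $\mathcal W_2(\mathcal LX_s,\mathcal LX_t)\le\|X_{s,t}\|_2$. For the remainder, first change the time argument of $F$. Then change the other arguments using Taylor's formula and (1). With derivatives evaluated at $(s,V_s,\mathcal LX_s)$, we get
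$$\Big|R^H_{s,t}-D_zF\,R^V_{s,t}-\tilde E\big[\partial_\mu F(\tilde X_s)\tilde R^X_{s,t}\big]\Big|\le CK\big(h^\alpha+|V_{s,t}|+\|X_{s,t}\|_2\big)^2.$$
Apply $E_s$. The coefficients of $R^V$ and $\tilde R^X$ are known at time $s$, so these remainders may be replaced by their conditional means.

(b), (c) Use $(AZ)_{s,t}=A_tZ_{s,t}+A_{s,t}Z_s$, the same identity for $A'Z$ and $AZ'$, and
$$E_sR^{AZ}_{s,t}=A_sE_sR^Z_{s,t}+(E_sR^A_{s,t})Z_s+E_s(A_{s,t}Z_{s,t}).$$
Hölder's inequality gives (c). For (b), conditioning on $\mathcal F_s$ and conditional Cauchy–Schwarz give
$$\|A_{s,t}Z_s\|_p\le\|A_{s,t}\|_{p|s}\|Z_s\|_p,\qquad \|E_s(A_{s,t}Z_{s,t})\|_p\le\|A_{s,t}\|_{2|s}\|Z_{s,t}\|_p.$$
The first bound also applies to $A'_{s,t}Z_s$ and $A_{s,t}Z'_s$. In all other terms, bound the factor involving $A$ in $L^\infty$. ∎

## 4. The scheme

Assume (H1) and (H2). For $\mathcal F_s$-measurable $U\in L^2$, let
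$$\begin{aligned}S_{s,t}U=U&+\int_s^tb(r,U,\mathcal LU)\,dr+\int_s^t\sigma(r,U,\mathcal LU)\,dB_r\\&+f(s,U,\mathcal LU)W_{s,t}+G(s,U,\mathcal LU)\mathbb W_{s,t}.\end{aligned}$$
The *scheme* on the grid $\{kT2^{-n}\}$ is the recursion $X_t=S_{s,t}X_s$ over steps. We make schemes, solutions and approximate solutions into pairs by setting $X'_t=f(t,X_t,\mathcal LX_t)$. Then $f(X)'_t=G(t,X_t,\mathcal LX_t)$.

**Rescaling.** For $\ell\le1$, replace $W_t,\mathbb W_{s,t},B_t$ by $\ell^{-\alpha}W_{\ell t}$, $\ell^{-2\alpha}\mathbb W_{\ell s,\ell t}$, $\ell^{-1/2}B_{\ell t}$. Replace $(b,\sigma,f,f')(t)$ by $(\ell b,\ell^{1/2}\sigma,\ell^\alpha f,\ell^{2\alpha}f')(\ell t)$. This only relabels time in the equations and in the scheme. It changes $T$ to $T/\ell$, preserves $M$, and multiplies every constant in (H1) and (H2) by at most $\ell^\alpha$.

We may therefore assume that all these constants are at most $\varepsilon$, where $C\varepsilon\le\frac12$ for each of the finitely many constants $C$ below.

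**A reformulation of (MV).** Suppose $\|X_{s,t}\|_{4|s}\lesssim h^\alpha$. In the $dr$ and $dB_r$ integrals over $[s,t]$, evaluate $X$ and $\mathcal LX$ at any deterministic times in $[s,r]$. Any two such choices differ by a negligible amount, which we call a *freezing error*. Indeed, by (H1) and BDG the two integrals change by $O(h^{1+\alpha})$ and $O(h^{1/2+\alpha})$ in $\|\cdot\|_{4|s}$, and the second has conditional mean zero.

Consequently, for continuous adapted $X$ with $X_0\in L^2$,
$$X\text{ is an }L_{4,\infty}\text{-solution}\iff X_t-S_{s,t}X_s\text{ is negligible}. \tag{6}$$
To see this, note that either expansion gives $\|X_{s,t}\|_{4|s}\lesssim h^\alpha$, and then $[X]_4<\infty$. The two expansions thus differ by a freezing error, and $[f(X)]_4<\infty$ by Lemma 3(a).

**Proposition 4 (increments).** *The scheme satisfies $[X]_6\le1$. The family $X_t-S_{s,t}X_s$, over all grid points $s\le t$, is negligible uniformly in the grid.*

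*Proof.* Given a pair $U$ with $U_0=X_0$ and $[U]_6\le1$, put $Y=f(U)$. Define a new pair $V$ by $V_0=X_0$, $V'=Y$ and, on steps,
$$V_{s,t}=Y_sW_{s,t}+Y'_s\mathbb W_{s,t}+\int_s^tb(r,U_s,\mathcal LU_s)\,dr+\int_s^t\sigma(r,U_s,\mathcal LU_s)\,dB_r.$$
Lemmas 2(a) and 3(a) give $[V]_6\le C\varepsilon\le1$. Iterate this map, starting from the constant pair $(X_0,0)$. Every two iterations make the pair agree with $(X,X')$ at one more grid point, so we reach $(X,X')$ after finitely many iterations.

Finally, $X_t-S_{s,t}X_s$ is a freezing error plus the term $J_{s,t}$ for $Y=f(X)$. Apply Lemma 1. ∎

**Proposition 5 (stability).** *Let $X$ be the scheme. Let $\bar X$ be an adapted $L^2$ process on the same grid with $[\bar X]_2\le1$. Suppose that on steps $\rho_{s,t}=\bar X_t-S_{s,t}\bar X_s$ satisfies $\|\rho_{s,t}\|_2\le Kh^{1/2}$ and $\|E_s\rho_{s,t}\|_2\le Kh$. Then*
$$\max_t\|\bar X_t-X_t\|_2\lesssim\|\bar X_0-X_0\|_2+K.$$

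*Proof.* Define the pairs $Z=\bar X-X$, $X^\theta=X+\theta Z$ and $Y=f(\bar X)-f(X)$. We claim that, as pairs,
$$Y=\int_0^1\Big(D_xf(X^\theta)\,Z+\tilde E\big[\partial_\mu f\big((X^\theta,\tilde X^\theta);X^\theta\big)\,\tilde Z\big]\Big)d\theta. \tag{7}$$
For the first components this is the fundamental theorem of calculus. It holds for arbitrary $L^2$ variables, and also with $f'$ in place of $f$. At a fixed time, apply it to $f+\eta f'_{\cdot\kappa}$, $X+\eta X'_\kappa$ and $\bar X+\eta\bar X'_\kappa$, and differentiate at $\eta=0$. This gives the second components of (7). The difference quotients are dominated by $C(1+|Z|+|\tilde Z|)$.

By convexity, $[X^\theta]_2\le1$. Apply Lemma 3(a),(b) on $\Omega\times\tilde\Omega$ with the product filtration. Averaging over $\tilde\Omega$ and $\theta$ does not increase $N_2$, so $N_2(Y)\le C\varepsilon N_2(Z)$.

On steps, $Z_{s,t}=Y_sW_{s,t}+Y'_s\mathbb W_{s,t}+I_{s,t}$, where $I_{s,t}$ is $\rho_{s,t}$ plus the differences of the $dr$ and $dB_r$ integrals. By (H1), Lemma 2(b) applies with constant $K+C\varepsilon N_2(Z)$. Hence
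$$N_2(Z)\le C(\|Z_0\|_2+K)+C\varepsilon N_2(Z).$$
The grid is finite, so $N_2(Z)<\infty$ and the last term can be absorbed. ∎

**Proof of Theorem 1(a).** Let $X^n$ be the scheme started at $\xi$ with mesh $h_n=T2^{-n}$. Since $2\alpha\ge\frac12+(3\alpha-1)$, a negligible $\rho$ satisfies the hypothesis of Proposition 5 with $K\lesssim h_n^{3\alpha-1}$. By Proposition 4, we may take $\bar X=X^m$ for any $m\ge n$. Thus $X^n_t$ converges in $L^2$ at every dyadic time, and the limit satisfies
$$\max_{t\in\text{grid}}\|X_t-X^n_t\|_2\lesssim h_n^{3\alpha-1}. \tag{8}$$

The bounds defining negligibility survive $L^2$ limits, by Fatou's lemma. So $X_t-S_{s,t}X_s$ is negligible at dyadic times, and $\|X_{s,t}\|_4\lesssim h^\alpha$. As $4\alpha>1$, Kolmogorov's criterion extends $X$ to a continuous adapted process.

For arbitrary $s<t$, take dyadic $s_k\downarrow s$ and $t_k\uparrow t$. Then $X_{t_k}-S_{s_k,t_k}X_{s_k}\to X_t-S_{s,t}X_s$ in $L^2$. Bounds conditional on $\mathcal F_{s_k}$ imply the same bounds conditional on $\mathcal F_s$. By (6), $X$ is a solution.

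Any other solution $\bar X$ from $\xi$ has $[\bar X]_4<\infty$. Rescaling multiplies this seminorm by at most $\ell^\alpha$, so we may assume it is at most $1$. Then (6) and Proposition 5 show that $X^n\to\bar X$ at dyadic times. Hence $\bar X=X$. ∎

For the third estimate, suppose the coefficients do not depend on the measure, and write $g$ for $f$. Put $Q_{s,t}\varphi(x)=E\varphi(S_{s,t}x)$. If $s=t_0<\dots<t_k=t$ are consecutive grid points, put
$$P_{s,t}=Q_{t_0,t_1}\cdots Q_{t_{k-1},t_k}.$$
By independence of increments, $P_{s,t}\varphi(x)=E\varphi(X_t)$, where $X$ is the scheme started at $X_s=x$.

**Proposition 6 (derivatives).** *If (H3) also holds, then $|P_{s,t}\varphi|_3\lesssim|\varphi|_3$ for smooth $\varphi$, uniformly in the grid.*

*Proof.* Shift time so that the scheme starts at $0$. We may replace $b,\sigma$ by their mollifications in $x$. This preserves all constants. On a fixed grid the mollified schemes converge in $L^2$, and a bound on $|\cdot|_3$ survives pointwise limits.

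By stochastic Fubini, the integrals $\int\sigma_r(x)\,dB_r$ now have smooth versions that can be differentiated under the integral sign. The scheme is then a finite composition of random $C^3$ maps.

Start it at $x+\theta v$ with $|v|=1$, and let $Z^k=\partial_\theta^kX$, differentiating both components of the pair. For any $C^3$ function $c$,
$$\partial_\theta^kc(X)=Dc(X)Z^k+\Pi_k(c), \tag{9}$$
where
$$\Pi_1(c)=0,\qquad \Pi_2(c)=D^2c(X)[Z^1,Z^1],$$
$$\Pi_3(c)=3D^2c(X)[Z^1,Z^2]+D^3c(X)[Z^1,Z^1,Z^1].$$
For $c=g$, (9) is an identity of pairs. This follows from the Leibniz rule and the identity of pairs $\partial_\theta(D^jg(X))=D^{j+1}g(X)Z^1$ for $j\le2$. In the latter, both second components equal
$$D^{j+1}g'(X)Z^1+D^{j+2}g(X)[X',Z^1]+D^{j+1}g(X)(Z^1)'.$$

Differentiating the scheme $k$ times puts $Z^k$ in the setting of Lemma 2(b). Here $Y=Dg(X)Z^k+\Pi_k(g)$, and the integrands of $I$ are given by (9) with $c=b_r,\sigma_r$. Take $p=6/k$. By Proposition 4, Lemma 3 and (H1), the terms linear in $Z^k$ contribute at most $C\varepsilon N_p(Z^k)$. This quantity is finite, by induction over the steps, so it can be absorbed:
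$$N_p(Z^k)\lesssim1+N_p(\Pi_k(g))+\sup_{r,s}\big(\|\Pi_k(b_r)_s\|_p+\|\Pi_k(\sigma_r)_s\|_p\big). \tag{10}$$
Using Lemma 3 and (H3) for $k=1,2,3$ in turn, we get
$$N_6(Z^1)\lesssim1,\qquad N_3(Z^2)\lesssim1,\qquad N_2(Z^3)\lesssim1.$$

By (9) with $c=\varphi$ and polarization, the first three $x$-derivatives of $\varphi(X_t)$ are $O(|\varphi|_3)$ in $L^2$, uniformly in $x$. They are therefore uniformly integrable, and we may differentiate under the expectation. ∎

## 5. The Fokker–Planck equation

Let $\mu$ be a weakly continuous curve in $\mathcal P_2$ satisfying (C1). One step of the scheme with its frozen coefficients is $x\mapsto x+\Delta(x)$, where
$$\Delta(x)=\int_s^tb_r(x)\,dr+\int_s^t\sigma_r(x)\,dB_r+g_s(x)W_{s,t}+G_s(x)\mathbb W_{s,t}.$$
This Gaussian vector satisfies $E|\Delta|^3\lesssim h^{3\alpha}$ and
$$E\Delta^{\otimes2}=\int_s^t\sigma_r\sigma_r^\top dr+(g_sW_{s,t})^{\otimes2}+O(h^{3\alpha}).$$
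Expand $Q_{s,t}\varphi(x)=E\varphi(x+\Delta(x))$ to second order and use $\operatorname{Sym}\mathbb W=\frac12W^{\otimes2}$. We obtain
$$\begin{aligned}Q_{s,t}\varphi=\varphi&+\int_s^tL_r\varphi\,dr+D\varphi\,g_sW_{s,t}\\&+\big(D^2\varphi[g_s,g_s]+D\varphi\,G_s\big)\mathbb W_{s,t}+O(|\varphi|_3h^{3\alpha}).\end{aligned} \tag{11}$$
Integrate against $\mu_s$. Since $\operatorname{Lip}(L_r\varphi)\lesssim|\varphi|_3$, (C1) lets us replace $\mu_s(L_r\varphi)$ by $\mu_r(L_r\varphi)$ at total cost $O(|\varphi|_3h^{1+\alpha})$. Therefore
$$\mu^\natural_{s,t}(\varphi)=\mu_t(\varphi)-\mu_s(Q_{s,t}\varphi)+O(|\varphi|_3h^{3\alpha}). \tag{12}$$
This identity gives both existence and uniqueness.

**Proof of Theorem 1(b).** We know that $[X]_4<\infty$. Hence $\mathcal W_2(\mu_s,\mu_t)\lesssim h^\alpha$, which gives continuity and (C1).

For (C2), apply Lemma 3(a) to $(D_x^jf,D_x^jf')$, $j\le3$, with the constant pair $V=(x,0)$. The resulting pair is $(D^jg(x),D^jg'(x))$, so its time estimates hold uniformly in $x$. The spatial estimates, and the regularity of $D^4g$, follow directly from (H2) and the bound on $\mathcal W_2(\mu_s,\mu_t)$.

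Next, $(D\varphi\,f,D\varphi\,f')$ is a controlled field with constant $O(|\varphi|_3)$. Its composition with $X$ has expectation $(y,y')$, so Lemma 3(a) gives (2).

Finally, $\rho=X_{s,t}-\Delta(X_s)$ is negligible, because it differs from (4) by a freezing error. Thus
$$\begin{aligned}|\mu_t(\varphi)-\mu_s(Q_{s,t}\varphi)|&=|E\varphi(X_t)-E\varphi(X_t-\rho)|\\&\le|E[D\varphi(X_s)E_s\rho]|+|\varphi|_3\|\rho\|_2\big(\|X_{s,t}\|_2+\|\rho\|_2\big)\\&\lesssim|\varphi|_3h^{3\alpha}.\end{aligned}$$
Together with (12), this proves (3). ∎

**Proof of Theorem 1(c).** Let $\mu$ be any solution from $\nu$ satisfying (C1) and (C2). By (C2), its frozen coefficients $(b_t,\sigma_t,g_t,g'_t)$ satisfy (H1)–(H3), so Section 4 applies to them after rescaling. Let $\hat X$ be the solution from $\xi$ of the frozen equation, and $\hat X^n$ its scheme.

Cut an interval $[s,t]$ with $h\le1$ into $m$ equal steps. Then $\mu^\natural_{s,t}=\sum\mu^\natural_{u,v}+J_{s,t}$, where $J$ belongs to the deterministic pair $(y,y')$. The sum tends to $0$ as $m\to\infty$, by (3). Lemma 1 and (2) give $|J_{s,t}|\lesssim|\varphi|_3h^{3\alpha}$. By (12),
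$$|\mu_t(\varphi)-\mu_s(Q_{s,t}\varphi)|\lesssim|\varphi|_3h^{3\alpha}. \tag{13}$$

Fix a dyadic time $\tau$ and $\varphi\in C_c^\infty$. On the grid of mesh $h_n$, put $u_t=P_{t,\tau}\varphi$. Then $u_s=Q_{s,t}u_t$ on steps, and $\nu(u_0)=E\varphi(\hat X^n_\tau)$. By (13) and Proposition 6,
$$\mu_\tau(\varphi)-E\varphi(\hat X^n_\tau)=\sum_{\text{steps in }[0,\tau]}\big(\mu_t(u_t)-\mu_s(Q_{s,t}u_t)\big)=O(|\varphi|_3h_n^{3\alpha-1}). \tag{14}$$
Let $n\to\infty$. By (8), $\mu_\tau=\mathcal L\hat X_\tau$. By weak continuity this holds for all $\tau$.

The coefficients frozen along $\mu$ are therefore those frozen along the law of $\hat X$. In other words, $\hat X$ solves (MV). By part (a), $\hat X=X$, and so $\mu_t=\mathcal LX_t$. ∎

This completes the proof of Theorem 1.

## 6. Supplement: Lipschitz drift and diffusion

**Proof of Theorem 2.** Hypothesis (H3) was needed only to show that the left side of (14) tends to $0$. We prove this without (H3) by telescoping twice. Keep the notation of the last proof, and note that (13) still holds.

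Take a coarser dyadic grid of mesh $H\le1$. Below, $C_H$ denotes constants that may depend on $H$ but not on $n$. Mollify the frozen $b,\sigma$ in $x$ at scale $\delta=H^3$. This changes them by $O(\delta)$, preserves their Lipschitz bounds, and makes their second derivatives $O(1/\delta)$. Let $Q^\delta,P^\delta$ be the corresponding operators on the fine grid. Propositions 4 and 5 give
$$|P_{s,t}\varphi|_1\lesssim|\varphi|_1,\qquad \sup_x|P_{s,t}\varphi-P^\delta_{s,t}\varphi|\lesssim\delta|\varphi|_1. \tag{15}$$

Fix a coarse step $(s,t)$ and $\varphi$ with $|\varphi|_1\le1$. Let $\psi$ be the mollification of $\varphi$ at scale $H^2$. For fine grid points $r\in[s,t]$, put $u_r=P^\delta_{r,t}\psi$.

The constant in (10) does not involve (H3). For the mollified scheme started at time $r$, (10) therefore gives
$$N_6(Z^1)\lesssim1,\qquad N_3(Z^2)\lesssim1/\delta,\qquad N_2(Z^3)\le C_H.$$
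Since $Z^2$ starts from $0$, we have $\|Z^2_t\|_3\lesssim H^\alpha/\delta$. By (9),
$$|Du_r|\lesssim1,\qquad |D^2u_r|\lesssim H^{-2}+H^\alpha/\delta\lesssim H^\alpha/\delta,\qquad |u_r|_3\le C_H.$$

On a fine step $(r,v)$, apply (11) to both $Q$ and $Q^\delta$, and use (13). This gives
$$\begin{aligned}|\mu_v(u_v)-\mu_r(Q^\delta_{r,v}u_v)|&\lesssim h_n\delta\sup_x\big(|Du_v|+|D^2u_v|\big)+C_Hh_n^{3\alpha}\\&\lesssim h_nH^\alpha+C_Hh_n^{3\alpha}.\end{aligned}$$
Sum over the $H/h_n$ fine steps in $[s,t]$. Replacing $\psi$ by $\varphi$ and $P^\delta$ by $P$ costs $O(H^2)$, by (15). Thus, for every bounded Lipschitz $\varphi$,
$$|\mu_t(\varphi)-\mu_s(P_{s,t}\varphi)|\lesssim|\varphi|_1\big(H^{1+\alpha}+C_Hh_n^{3\alpha-1}\big).$$

Now telescope over the coarse steps in $[0,\tau]$, with test functions $P_{t,\tau}\varphi$. The first bound in (15) yields
$$|\mu_\tau(\varphi)-E\varphi(\hat X^n_\tau)|\lesssim|\varphi|_1\big(H^\alpha+C_Hh_n^{3\alpha-1}\big).$$
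Let $n\to\infty$ and then $H\to0$. ∎
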